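\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\by}{{\bf y}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\one}{{\bf 1}}
\newcommand{\wht}{\widehat}
\newcommand{\wtd}{\widetilde}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\KL}{{\rm KL}}

\begin{document}

\begin{center}
{\Large \textbf{Parallel Likelihood Estimation at Almost Linear Cost\\[3pt] for Hidden Markov Models}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A particle filter needs of order $U^2$ operations to estimate the likelihood of $U$ observations from a
hidden Markov model (HMM) with fixed relative accuracy. Running separate filters on segments of the data
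spreads this work over many processors but does not reduce it. We show that the quadratic cost can be avoided.
For data generated by the model, we construct an estimator with expected relative error $\delta$ that uses
$(U/\delta^2)^{1+o(1)}$ operations and $O(\log^2(U/\delta))$ parallel time. The transition density must be bounded above,
and the observation density must be close to one of low rank, as it is for finite alphabets and for smooth additive noise.
The state space is arbitrary, and we assume no smoothness in the state, no ergodicity and no filter stability.
The same bounds hold for smoothing. We prove that the cost is optimal up to the $o(1)$ term, and that
it becomes quadratic again if either the observation density or the data sequence is unrestricted.
The construction also shows that the class of all such HMMs on a finite alphabet is almost parametric: the logarithm of its
minimax cumulative prediction risk is of order $\sqrt{\log U}$.
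\end{abstract}

\section{Introduction}

In a hidden Markov model an unobserved Markov chain $X_t \in \mathsf{X}$ is seen through observations
$Y_t \in \mathsf{Y}$ that are independent given the chain:
\begin{equation} \label{hmm}
(X_t|X_{t-1}=x) \sim p(\cdot|x), \quad (Y_t|X_t=x) \sim g(\cdot|x), \quad t \geq 1.
\end{equation}
Parameter estimation and model comparison rest on the likelihood $\lambda$ of
$\bY_U=(Y_1,\ldots,Y_U)$, which is an integral over $\mathsf{X}^U$; see \cite{CMR05}.

The general-purpose estimator of $\lambda$ is the particle filter. With $K$ particles it costs $UK$ operations,
and for stable models its relative variance is of order $U/K$ \cite{CDG11,BDD14}. A fixed relative accuracy therefore costs
$U^2$. Particle MCMC \cite{ADH10} pays this price at every iteration, and SMC$^2$ \cite{CJP13} pays it for every parameter particle.

Chan, Heng and Jasra \cite{CHJ14} reduce the wall-clock time by cutting the data into segments, running an
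independent filter on each, and joining the segments through the transition density. They prove unbiasedness and central
limit theorems for fixed $U$. The tree-based smoother of \cite{CCS22} reaches a parallel time that is logarithmic in $U$.
These methods draw new particles for each observation, so the total work is still at least quadratic.
Numerical quadrature \cite{Kit87} and sequential quasi-Monte Carlo \cite{GC15} can do better, by using
smoothness on a low-dimensional state space. The methods of \cite{DDP18,YAD18} estimate likelihood ratios
at nearby parameter values, and that of \cite{Par23} fits a quadratic to noisy log-likelihoods; they do not give $\lambda$ itself.
To our knowledge, no estimator of $\lambda$ with cost $U^{2-c}$, $c>0$, has been available on general state spaces, even under
strong mixing assumptions.

We obtain the exponent $1+o(1)$ by using segmentation in a different way. The particles are drawn once and shared
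by all segments. The effect of each possible short segment of data is stored as a small matrix.
The estimator is a sum, over all ways of cutting the data into short segments, of products of these matrices.
We prove:

\begin{itemize}
\item that the likelihood and the smoothed latent states can be estimated with error $\delta$ in
$(U/\delta^2)^{1+o(1)}$ operations and polylogarithmic parallel time, without mixing or smoothness in the state
(Theorem \ref{thm1} and its corollaries),
\item that $U/\delta^2$ operations are necessary (Theorem \ref{thm2}),
\item that an unknown HMM with a finite alphabet and a bounded transition density can be predicted with average
Kullback--Leibler risk $U^{-1+o(1)}$, whatever its state space (Theorem \ref{thm3}).
\end{itemize}

There are two main restrictions. The error is averaged over data drawn from the model, and the observation density must have
low approximate rank. Theorem \ref{thm2} shows that dropping either restriction forces a quadratic cost.

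Section 2 gives the conditions and the algorithm. Section 3 contains the results and two classes of examples, and
Section 4 lists what remains open. The longer proofs are in the Appendix.

\section{Shared particles for segmented data}

Let the transition densities be taken with respect to a probability measure $r$ on $\mathsf{X}$, and the
observation densities with respect to a $\sigma$-finite measure $dy$. The chain starts from a fixed point $x_0$.
This covers an initial density as well, since $x_0$ may be an extra point of $r$-measure zero. The likelihood of
$\by=(y_1,\ldots,y_U)$ is
\begin{equation} \label{lik}
\lambda(\by) = \int_{\mathsf{X}^U} \prod_{t=1}^U [p(x_t|x_{t-1}) g(y_t|x_t)] \, r(dx_1) \cdots r(dx_U).
\end{equation}
Fix $U \geq 2$ and $0 < \delta \leq 1$. We assume the following, for an integer $A \geq 1$ and a number $B \geq 1$.

\begin{itemize}
\item[(C1)] $p(x'|x) \leq B$ for all $x,x'$. We can sample from $r$, and we can evaluate
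$\wtd p(x'|x) = c(x) p(x'|x)$ for some function $c$ with values in $[\frac12,1]$, which need not be known.
\item[(C2)] We can evaluate functions $u_1,\ldots,u_A$ on $\mathsf{X}$ and $v_1,\ldots,v_A$ on $\mathsf{Y}$, with $|u_a| \leq 1$ and
$\int |v_a| \, dy \leq 1$, such that
$$
\Big| g(y|x) - \sum_{a=1}^A u_a(x) v_a(y) \Big| \leq w(y) \mbox{ for all } x,y, \quad \mbox{where }
\int w \, dy \leq \frac{\delta}{4U}.
$$
\end{itemize}

If $\mathsf{Y} = \{1,\ldots,A\}$ then (C2) holds for every $g$, with $u_a(x)=g(a|x)$, $v_a$ the indicator of $a$, and $w=0$.
We allow $A$ and $B$ to grow with $U$. This freedom and the factor $c$ let us treat non-compact models by truncation in
Section \ref{sec:ex}.

\subsection{Approach}

Put $n=U/\delta^2$. The maximal segment length $T$, the period $L$, the pool size $N$, the tolerance $\gamma$ and the number $K$ of links per particle are
\begin{equation} \label{par}
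\begin{gathered}
T = \Big\lceil \sqrt{\log n/\log(2AB)} \Big\rceil, \quad L = 2T+1, \quad N = \lceil (400AB)^L n \rceil, \\
\gamma = A^{-1} N^{-2/T}, \quad K = \lceil 600 B^2 \gamma^{-4} \log N \rceil.
\end{gathered}
\end{equation}
For fixed $A$ and $B$ we have $N=n^{1+o(1)}$, while $K$ and $A^T$ are $n^{o(1)}$.

Steps 1--4 below do not use the data. Each is carried out for $1 \leq t \leq L$, and the resulting objects are extended to all
$t$ with period $L$. We write $\one$ for the column vector of $N$ ones.

\begin{enumerate}
\item {\it Pools}. Draw $\xi_t^1,\ldots,\xi_t^N$ independently from $r$. Let $\alpha$ be the probability row vector proportional to
$(\wtd p(\xi_1^j|x_0))_{j \leq N}$, or the uniform vector if all these numbers vanish.

\item {\it Links}. Independently for $1 \leq i \leq N$ and $1 \leq k \leq K$, make $\lceil 16B \log(NK) \rceil$ trials. Each trial proposes a uniform
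$j \in \{1,\ldots,N\}$ and accepts it with probability $\wtd p(\xi_{t+1}^j|\xi_t^i)/B$. Let $J_t^{ik}$ be the first accepted index, or 1 if there is none.
Define the sparse stochastic matrix
$$
S_t(i,j) = K^{-1} \# \{ k: J_t^{ik}=j \}.
$$

\item {\it Bases}. Draw $K$ indices $i$ independently and uniformly from $\{1,\ldots,N\}$. Let the columns of $V_{t+1}$ be an orthonormal basis, starting with
$N^{-1/2}\one$, of the span of $\one$, $\alpha^\top$ and the $K$ vectors $(\wtd p(\xi_{t+1}^j|\xi_t^i))_{j \leq N}$.
Write $\Pi_{t+1}^\perp = I - V_{t+1}V_{t+1}^\top$.

\item {\it Tables}. Let $Q_t^a = \diag(u_a(\xi_t^1),\ldots,u_a(\xi_t^N)) S_t$. For each word $\ba=(a_1,\ldots,a_j) \in \{1,\ldots,A\}^j$ with $1 \leq j \leq T$, compute
\begin{equation} \label{tab}
R_t^{\ba} = V_t^\top Q_t^{a_1} \, \Pi_{t+1}^\perp Q_{t+1}^{a_2} \cdots \Pi_{t+j-1}^\perp Q_{t+j-1}^{a_j}, \quad
\Gamma_t^{\ba} = R_t^{\ba} V_{t+j}.
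\end{equation}
Store the matrices $\Gamma_t^{\ba}$, which have at most $K+2$ rows and columns. Check that, in Frobenius norm,
\begin{equation} \label{check}
\| R_t^{\ba} \Pi_{t+T}^\perp \|_F \leq \sqrt{N} \gamma^T \mbox{ for all } t \mbox{ and all words } \ba \mbox{ of length } T.
\end{equation}

\item {\it Joining}. Given $\by$, form for each segment $\{s,\ldots,t\}$ of length at most $T$ the matrix
\begin{equation} \label{seg}
\Gamma_{s,t} = \sum_{\ba \in \{1,\ldots,A\}^{t-s+1}} v_{a_1}(y_s) \cdots v_{a_{t-s+1}}(y_t) \, \Gamma_s^{\ba}.
\end{equation}
Define row vectors by
\begin{equation} \label{rec}
z_1 = \alpha V_1, \quad z_{t+1} = \sum_{s=(t-T+1) \vee 1}^t z_s \Gamma_{s,t}, \quad 1 \leq t \leq U.
\end{equation}
Let $\wtd \lambda(\by)$ be $\sqrt N$ times the first entry of $z_{U+1}$ if (\ref{check}) holds, and 0 otherwise.
The estimator is $\wht \lambda = \max(\wtd \lambda,0)$.
\end{enumerate}

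The recursion (\ref{rec}) is linear, so it can be evaluated in parallel as a product of $U$ small matrices.

\begin{rmk}
Several of these steps have precedents. Joining segments through the transition density, and subsampling the pairs to be joined, are
considered in \cite{CHJ14}. Finite chains on random pools of states appear in \cite{Rus97,Nea03}, and sparse interaction between particles in
\cite{WLH16}. Steps 2 and 3 are the matrix sparsification of \cite{AM07} and the row sampling of \cite{DKM06}. The recursion
(\ref{rec}) is a truncated form of the projection identity of Mori and Zwanzig \cite{Zwa60,Mor65}. Tables indexed by words are used for finite-state
HMMs in \cite{LMWZ09}, off-line preparation of a filter in \cite{LMR97}, and parallel matrix products in \cite{HSG21}.
Our contribution is to combine them so that a pool of almost linear size can be reused for the whole record, and so that each observation is processed
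without visiting the pool.
\end{rmk}

\subsection{Notations} \label{sec:not}

An operation is an arithmetic operation, square root or comparison on real numbers, a draw from $r$ or from a uniform distribution, or an evaluation of
$\wtd p$, $u_a$ or $v_a$. Parallel time counts rounds of operations that can be executed simultaneously.
We write $\|\cdot\|$ for the Euclidean norm of a vector and the associated operator norm. The norm $\|\cdot\|_1$ is the $\ell^1$ norm of a vector or the
$L^1$ norm of a function of $\by$. Condition (C2) gives
\begin{equation} \label{gbar}
g(y|x) \leq \bar g(y) := w(y) + \sum_{a=1}^A |v_a(y)|, \quad \int \bar g \, dy \leq 2A.
\end{equation}

Let $Z_t(x) = N^{-1} \sum_j p(\xi_t^j|x)$. Define $p_t(x'|x) = p(x'|x)/Z_t(x)$ if $Z_t(x) \geq \frac12$, and $p_t(x'|x)=1$ otherwise. Then
\begin{equation} \label{Pt}
P_t(i,j) = N^{-1} p_{t+1}(\xi_{t+1}^j|\xi_t^i)
\end{equation}
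is a stochastic matrix with entries at most $2B/N$. It is used only in the analysis.

In the {\it ideal run} of the algorithm, $\alpha$ has entries $N^{-1} p_1(\xi_1^j|x_0)$, the $J_t^{ik}$ are drawn independently from $P_t(i,\cdot)$, and
the $K$ vectors of Step 3 are rows of $P_t$. The ideal and actual runs coincide with high probability.

Consider the HMM on $\{1,\ldots,N\}$ with initial law $\alpha$, transition matrix $S_t$ from time $t$ to $t+1$, and observation density
$g(\cdot|\xi_t^i)$ in state $i$ at time $t$. We denote its likelihood by $\lambda^S$, and by $\lambda^P$ the likelihood with $P_t$ in place of $S_t$.

\section{Estimation theory}

\subsection{Estimates and remarks}

We first explain informally why the method works.

Suppose that the $X_t$ are independent and $\mathsf{Y}$ is finite, so that $\lambda = \prod_a \pi_a^{U_a}$, where $\pi_a$ is the probability of the letter $a$ and $U_a$ is its count.
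Estimate all the $\pi_a$ from one sample of size $N$. As the same error is made at every step, one might expect an error $U/\sqrt N$ in $\log \lambda$.
However the estimates $\wht \pi_a$ sum to one, so the first-order error is
$$
\sum_a U_a \frac{\wht \pi_a - \pi_a}{\pi_a} = \sum_a (U_a - U \pi_a) \frac{\wht \pi_a - \pi_a}{\pi_a}.
$$
For data from the model this is of order $\sqrt{U/N}$, the same as with a new sample at every step.
Lemma \ref{lem3} extends this cancellation to dependent states. The pools are periodic so that each source of randomness
occurs once per period and can be introduced separately.

Computing $\lambda^S$ directly would still cost more than $UN$. Insert $I = V_tV_t^\top + \Pi_t^\perp$ at every time, and call $t$ a cut when the first term is chosen.
This writes $\lambda^S$ as a sum over all segmentations, in which each time that is not a cut contributes a factor $S_{t-1} \Pi_t^\perp$.
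Because $p$ is bounded, this factor has norm about $K^{-1/4}$, whether or not the chain mixes.
Segments longer than $T$ are therefore negligible once $K^T$ exceeds a power of $N$. The tables have about $A^T K^2$ entries, and
balancing $T$ against $\log K$ leads to (\ref{par}).

\subsection{Accuracy and cost}

Define
\begin{equation} \label{Xi}
\Xi = 2AB \exp \sqrt{\log(2AB) \log n}, \quad n = U/\delta^2.
\end{equation}
If $AB=n^{o(1)}$ then $\Xi = n^{o(1)}$.

\begin{thm} \label{thm1}
Assume {\rm (C1)} and {\rm (C2)}. Then
\begin{equation} \label{main}
E \| \wht \lambda - \lambda \|_1 \leq E \| \wtd \lambda - \lambda \|_1 \leq \delta.
\end{equation}
In particular, if $\bY_U$ is drawn from {\rm (\ref{hmm})} independently of the algorithm, then
$$
E \Big| \frac{\wht \lambda(\bY_U)}{\lambda(\bY_U)} - 1 \Big| \leq \delta.
$$
There is an absolute constant $C$ such that Steps {\rm 1--4} use at most $\Xi^C U/\delta^2$ operations, the tables hold at most
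$\Xi^C$ numbers, Step {\rm 5} uses at most $\Xi^C U$ operations, and the total parallel time is at most $C \log^2(2ABn)$.
\end{thm}

For fixed $A$, $B$ and $\delta$ the cost is $U e^{O(\sqrt{\log U})}$. The bounds depend on the model only through $A$ and $B$.
The chain may be reducible or periodic, and $p$ and $g$ may vanish.

Now let the model depend measurably on a parameter $\theta$, with a prior $\nu$ on an arbitrary space, and let $\omega \sim \mathbb{P}$ denote the random input of the algorithm.
A pseudo-marginal chain \cite{AR09,ADH10} that uses $\wht \lambda$ has invariant distribution
$\wht \nu(d\theta,d\omega|\by) \propto \wht \lambda_{\theta,\omega}(\by) \nu(d\theta) \mathbb{P}(d\omega)$. Let $\wht m(\by)$ be its normalizing constant, let
$m(\by) = \int \lambda_\theta(\by) \nu(d\theta)$ be the evidence, and let $\nu(\cdot|\by)$ be the posterior.

\begin{cor} \label{cor1}
Assume {\rm (C1)} and {\rm (C2)} for every $\theta$, and let $\bY_U$ have density $m$. Then
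$$
E \Big| \frac{\wht m(\bY_U)}{m(\bY_U)} - 1 \Big| \leq \delta, \quad
E \big\| \wht \nu(\cdot|\bY_U) - \nu(\cdot|\bY_U) \otimes \mathbb{P} \big\|_{\rm TV} \leq \delta.
$$
\end{cor}

\begin{proof}
Let $e(\by) = \iint |\wht \lambda_{\theta,\omega}(\by) - \lambda_\theta(\by)| \, \nu(d\theta) \mathbb{P}(d\omega)$. Then $|\wht m-m| \leq e$, and the total variation distance is at most
$(e+|\wht m-m|)/(2m) \leq e/m$. When $\wht m=0$ this bound holds with any definition of $\wht \nu$. Multiply by $m$, integrate over $\by$ and apply (\ref{main}).
\end{proof}

No identifiability or regularity in $\theta$ is involved. We turn next to the latent states.

\begin{cor} \label{cor2}
Assume {\rm (C1)} and {\rm (C2)} with $\delta \leq \frac12$, and let $\psi:\mathsf{X} \rightarrow [0,1]$ be a function that we can evaluate. Within the cost bounds of
Theorem {\rm \ref{thm1}}, with a larger $C$, we can compute $\wtd \psi_1,\ldots,\wtd \psi_U$ such that
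$$
E \max_{1 \leq t \leq U} \big| \wtd \psi_t - E[\psi(X_t)|\bY_U] \big| \leq 4 \delta.
$$
\end{cor}

\begin{proof}
Attach to $Y_t$ a label $b_t \in \{0,1\}$ that equals 1 with probability $\psi(X_t)$. The enlarged observations satisfy (C2) with $2A$ and $2\delta$.
Let $\wtd \lambda(\by,\bb)$ be the resulting estimate, and let $e(\by) = \sum_{\bb} |\wtd \lambda(\by,\bb) - \lambda(\by,\bb)|$, so that $E \int e \, d\by \leq 2\delta$.
Define $\wtd \psi_t$ as the ratio $\sum_{\bb} b_t \wtd \lambda(\by,\bb) / \sum_{\bb} \wtd \lambda(\by,\bb)$ clipped to $[0,1]$, or as 0 if the denominator vanishes.

With $\psi_t = E[\psi(X_t)|\bY_U=\by]$ we have $|\sum_{\bb} (b_t - \psi_t) \wtd \lambda(\by,\bb)| \leq e(\by)$. If the denominator is at least $\lambda(\by)/2$, it follows that
$|\wtd \psi_t - \psi_t| \leq 2e(\by)/\lambda(\by)$ for all $t$. Otherwise $2e(\by)/\lambda(\by) \geq 1$ and the same bound holds. Integrating against $\lambda$ gives the inequality.

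By (\ref{seg}) and (\ref{rec}), $\wtd \lambda$ is linear in each of the $U$ vectors $(v_a(y_t,b_t))_a$. A sum over $\bb$ is therefore obtained by running Step 5 on
summed vectors. Changing the vector at time $t$ changes at most $T$ consecutive factors of the matrix product, so all the numerators
are obtained from its prefix and suffix products.
\end{proof}

\subsection{Examples} \label{sec:ex}

Consider the nonlinear time series
\begin{equation} \label{nts}
X_t = F(X_{t-1}) + \epsilon_t \in \mathbb{R}^d, \quad Y_t = H(X_t) + \eta_t \in \mathbb{R}^{d'}.
\end{equation}
The functions $F$ and $H$ need only be measurable. The density $\phi$ of $\eta_t$ is a Schwartz function, and we can evaluate it and its derivatives.
In both cases below we alter each transition on an event of probability at most $n^{-2}$. This changes $\lambda$ by at most $2U/n^2 \leq \delta$ in $L^1$.
Theorem \ref{thm1}, applied to the altered model, then gives error $2\delta$ at cost $n^{1+o(1)}$ as $n \rightarrow \infty$.

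\subsubsection{Stable autoregressions}

Suppose that $|F(x)| \leq \rho|x| + c_0$ in some norm, with $\rho<1$, that $\epsilon_t$ has a bounded density and moments of all orders, and that $H$ grows at most polynomially.
This includes the linear Gaussian model studied in \cite{CHJ14}, started from a fixed point. It also includes the stochastic volatility model, after taking logarithms of the squared observations.

Fix $\zeta>0$ and let $r$ be uniform on the ball $\{|x| \leq n^\zeta\}$. For large $n$, the probability of leaving the ball in one step from any of its points is at most $n^{-2}$.
Condition each transition on staying inside. Then (C1) holds with $B=O(n^{d\zeta})$, and $c(x)$ is the probability of staying.

Cover the image of the ball under $H$ by cubes of side $n^{-\zeta}$. There are $O(n^{c_1\zeta})$ cubes, with $c_1$ independent of $\zeta$.
When $H(x)$ lies in the cube with center $H_0$, expand $\phi(y-H(x))$ in powers of $H(x)-H_0$ up to degree $j-1$. Each term is a product of a bounded function of $x$ and an
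integrable function of $y$. The remainders have an envelope of total integral $O(n^{c_1\zeta - j\zeta})$, which is $O(n^{-2})$ for a large enough fixed $j$.
Splitting each term into a bounded number of equal parts gives (C2) with $A=O(n^{c_1\zeta})$. Hence $\Xi \leq n^{O(\sqrt \zeta)}$ for large $n$, and $\zeta$ is arbitrarily small.

\subsubsection{States of arbitrary dimension}

Suppose that $\epsilon_t \sim N(0,I_d)$, and that $\|F\| \leq c_0$ and $\|H\| \leq c_0$. Take $r=N(0,I_d)$, so that
$\log p(x'|x) = F(x)^\top x' - \|F(x)\|^2/2$. Under the transition from $x$, this is a normal variable with mean at most $c_0^2/2$ and variance at most $c_0^2$.
It exceeds $\kappa = c_0^2/2 + 2c_0 \sqrt{\log n}$ with probability at most $n^{-2}$. Conditioning on the complement gives (C1) with $B=2e^\kappa = n^{o(1)}$, and (C2) follows as before.
The number of operations does not depend on $d$, although each draw and each evaluation involves $d$-dimensional vectors.

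\subsection{Lower bounds}

The lower bounds already hold when the $X_t$ are independent and uniform on a finite set, so that $B=1$.
Consider any randomized algorithm that receives $\by$, evaluates $g$ at adaptively chosen points, and returns a number $\wht \lambda(\by)$.
Let $q$ bound its expected number of evaluations, over all data and all such models with $\mathsf{Y}$ of size $A$.

\begin{thm} \label{thm2}
There is an absolute constant $c>0$ such that the following hold for $\delta \leq c$.

\smallskip {\rm (a)} Let $A$ be even, with $2 \leq A \leq 2U$. If $E\|\wht \lambda - \lambda\|_1 \leq \delta$ for all these models, then $q \geq cAU/\delta^2$.

\smallskip {\rm (b)} Let $A=2$. If $E|\wht \lambda(\by)/\lambda(\by)-1| \leq \delta$ for all these models and every $\by$ with $\lambda(\by)>0$, then $q \geq cU^2/\delta^2$.
\end{thm}

Part (a) with $A=2$ shows that the exponents of $U$ and $\delta$ in Theorem \ref{thm1} are optimal. With $A$ of order $U$, it shows that some restriction on the observation density is needed.
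Part (b) shows that the average over the data cannot be replaced by the worst case.

\subsection{Prediction when the model is unknown}

Fix $A \geq 3$ and $B \geq 2$. Let $\mathcal{M}_U$ be the set of likelihoods (\ref{lik}) of all HMMs with $A$ letters and $p \leq B$, over all probability spaces $(\mathsf{X},r)$. Define
$$
\mathcal{R}_U = \inf_{\mu} \sup_{\lambda \in \mathcal{M}_U} \KL(\lambda \| \mu),
$$
where $\mu$ ranges over probability distributions on $\mathsf{Y}^U$ and $\KL$ is the Kullback--Leibler divergence. By the chain rule, $\mathcal{R}_U/U$ is the minimax average risk of
estimating the distribution of $Y_t$ given $Y_1,\ldots,Y_{t-1}$, for $t \leq U$.

\begin{thm} \label{thm3}
There are constants $c,C>0$, depending only on $A$ and $B$, such that for all large $U$,
$$
e^{c \sqrt{\log U}} \leq \mathcal{R}_U \leq e^{C \sqrt{\log U}}.
$$
\end{thm}

With a fixed finite number of hidden states the corresponding quantity is $O(\log U)$ \cite{GB03}. An arbitrary state space with arbitrary measurable $p$ and $g$ thus costs only a factor $U^{o(1)}$ more.
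The proof also shows that any encoding from which every $\lambda \in \mathcal{M}_U$ can be recovered to within $\frac13$ in $L^1$ needs $e^{c\sqrt{\log U}}$ bits.
So the size of our tables is optimal up to the constant in the exponent.

\section{Discussion}

Theorems \ref{thm1} and \ref{thm2} determine the cost of likelihood estimation under (C1) and (C2) up to the factor $\Xi^C$, and show that polylogarithmic wall-clock time is compatible with this cost.
They are statements about complexity. The constants in (\ref{par}) were chosen to shorten the proofs and are far too large for practical use. We do not know whether
$\Xi^C$ can be replaced by a power of $\log n$ in the operation count.

Unlike the estimator of \cite{CHJ14}, ours is not unbiased. A pseudo-marginal chain built on it has a slightly perturbed target, and Corollary \ref{cor1} bounds the perturbation for well-specified models.
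As in \cite{CHJ14}, the transition density must be available. Whether almost linear cost is possible when the transitions can only be simulated is open.
The predictor in Theorem \ref{thm3} needs no knowledge of the model, but we have no efficient way to compute it.

\appendix

\section{Proofs}

Appendix A.1 contains four lemmas. Lemma \ref{lem1} compares two sequential experiments and Lemma \ref{lem2} collects properties of the random matrices.
Lemma \ref{lem3} bounds the sampling error and Lemma \ref{lem4} bounds the error from dropping long segments.
We use throughout that $L \geq 3$ and $N \geq 400^L U/\delta^2$.

\subsection{Sampling and truncation errors}

For nonnegative integrable functions let $h(f,f')^2 = \int (\sqrt f - \sqrt{f'})^2$. If $f'$ is random with mean $f$, and at a given point is a sum of independent terms with values in $[0,b]$, then at that point
\begin{equation} \label{var}
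E(\sqrt{f'} - \sqrt f)^2 \leq {\rm Var}(f')/f \leq b.
\end{equation}
The left side vanishes if $f=0$. The first lemma is a discrete-time form of a known bound in terms of the Hellinger process \cite[Section V.4]{JS03}.

\begin{lem} \label{lem1}
Let $\mu$ and $\mu'$ be two laws of a finite sequence, under which the $i$th term has conditional densities $f_i$ and $f_i'$ given the past.
Let $\mathcal{H} = E_\mu \sum_i h(f_i,f_i')^2$. Then $\|\mu-\mu'\|_1 \leq 12 \sqrt{\mathcal{H}}$.
\end{lem}

\begin{proof}
We may assume $\mathcal{H} \leq 1$. Work under $\mu$. Let $\rho_i$ be $\sqrt{f_i'/f_i}$ evaluated at the $i$th term, and let $\Lambda_i = \rho_1 \cdots \rho_i$. Given the past, $\rho_i-1$ has mean $-h(f_i,f_i')^2/2$ and
second moment at most $h(f_i,f'_i)^2$. Let $\ell$ be the length of the sequence, and let $\tau$ be the first $i$ with $\Lambda_i \notin [\frac12,2]$, or $\ell$ if there is none.
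Split $\Lambda_\tau - 1 = \sum_{i \leq \tau} \Lambda_{i-1}(\rho_i-1)$ into its martingale and predictable parts. This gives $E|\Lambda_\tau-1| \leq 2\sqrt{\mathcal{H}} + \mathcal{H}$.
Whether or not an exit occurs, $(1-\Lambda_\ell^2)^+ \leq 2|\Lambda_\tau-1|$. Hence $\|\mu-\mu'\|_1 = 2E(1-\Lambda_\ell^2)^+ \leq 12\sqrt{\mathcal{H}}$.
\end{proof}

Call a stochastic matrix $S$ {\it regular at time $t$} if $\|S-P_t\| \leq \gamma/2$ and its column sums are at most $4B$. The matrix $P_t$ is itself regular.

\begin{lem} \label{lem2}
Consider the ideal run, conditionally on the pools.

\smallskip {\rm (a)} With probability at least $1-2N^{-2}$, $S_t$ is regular at time $t$.

\smallskip {\rm (b)} With probability at least $1-N^{-2}$, $\|P_t \Pi_{t+1}^\perp\| \leq \gamma/2$.

\smallskip {\rm (c)} Every entry of a product of $T$ regular matrices is at most $(6B)^T/N$.
\end{lem}

\begin{proof}
(a) We use the matrix Bernstein inequality \cite[Theorem 1.6]{Tro12}. It states that if $D_i$ are independent centered $N \times N$ matrices with $\|D_i\| \leq b$, and both
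$\|\sum E D_iD_i^\top\|$ and $\|\sum E D_i^\top D_i\|$ are at most $\sigma^2$, then
$$
P \Big\{ \Big\| \sum D_i \Big\| \geq x \Big\} \leq 2N \exp \Big( - \frac{x^2/2}{\sigma^2+bx/3} \Big).
$$
The matrix $S_t-P_t$ is such a sum, with one term for each link $J_t^{ik}$ and $b=2/K$. The first variance matrix is at most $K^{-1}I$. The second is at most $K^{-1}$ times the diagonal matrix of column sums of $P_t$.
So we may take $\sigma^2=2B/K$. For $x=\gamma/2$ the bound is at most $2N \exp(-K\gamma^2/(24B)) \leq N^{-2}$.

Next, $K$ times a column sum of $S_t$ is a sum of independent Bernoulli variables with total mean at most $2BK$. By Chernoff's bound, it exceeds $4BK$ for some column with probability at most $Ne^{-2BK/3} \leq N^{-2}$.

(b) For the $k$th sampled row $\pi_k$ of $P_t$, let $W_k = N \pi_k^\top \pi_k$. Then $EW_k = P_t^\top P_t$ and $\|W_k\|_F = N\|\pi_k\|^2 \leq 2B$.
The variable $f = \|K^{-1} \sum_k W_k - P_t^\top P_t\|_F$ has mean at most $2B/\sqrt K$, and it changes by at most $4B/K$ when one row is replaced.
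By the bounded differences inequality, with probability at least $1-N^{-2}$,
$$
f \leq 2B/\sqrt K + 4B \sqrt{K^{-1}\log N} \leq 6B \sqrt{K^{-1}\log N} \leq \gamma^2/4.
$$
Since $W_k \Pi_{t+1}^\perp=0$, we have $\|P_t \Pi_{t+1}^\perp\|^2 = \|\Pi_{t+1}^\perp P_t^\top P_t \Pi_{t+1}^\perp\| \leq f$.

(c) Write the factors as $S^{(j)} = P^{(j)} + D^{(j)}$, where $P^{(j)}$ is the corresponding matrix (\ref{Pt}). Then
$$
S^{(1)} \cdots S^{(T)} = D^{(1)} \cdots D^{(T)} + \sum_{j=1}^T S^{(1)} \cdots S^{(j-1)} P^{(j)} D^{(j+1)} \cdots D^{(T)}.
$$
The entries of the first term are at most $\gamma^T \leq 1/N$ in absolute value. The entries of $S^{(1)} \cdots S^{(j-1)} P^{(j)}$ are averages of entries of $P^{(j)}$, so they are at most $2B/N$.
The absolute column sums of each $D^{(j)}$ are at most $6B$. Every entry of the product is therefore at most $N^{-1}[1+2B \sum_{i=0}^{T-1} (6B)^i] \leq (6B)^T/N$.
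\end{proof}

\begin{lem} \label{lem3}
In the ideal run, $E\|\lambda^P-\lambda\|_1 \leq \delta/20$ and $E\|\lambda^S-\lambda^P\|_1 \leq \delta/5$.
\end{lem}

\begin{proof}
In both parts we change the model in $L$ stages. Stage $l$ concerns the times $t \equiv l \pmod L$. We run the chains beyond time $U$ where convenient,
since discarding variables cannot increase an $L^1$ distance.

\smallskip {\it From $\lambda$ to $\lambda^P$.} At stage $l$, for all $t \equiv l$, replace the state space $(\mathsf{X},r)$ at time $t$ by the $l$th pool with the uniform distribution, and replace the density $p$ of the transition into time $t$ by $p_t$.
All transition densities of the intermediate models are at most $2B$.

Condition on the pools $1,\ldots,l-1$, and omit from the sequence the states $X_t$ with $t \equiv l$. The models before and after stage $l$ then differ only in the conditional density of $(Y_t,X_{t+1})$ given $X_{t-1}=x$, for $t \equiv l$.
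Let $p'$ be the density of the transition into time $t+1$, with respect to the probability measure $r'$ in force at that time. Neither depends on the $l$th pool. With respect to $dy \, r'(dx')$, the old conditional density is
$$
f(y,x') = \int p(\xi|x) g(y|\xi) p'(x'|\xi) \, r(d\xi).
$$
Let $\wtd f$ be the average of the same integrand over the $l$th pool. Its total mass is $Z=Z_t(x)$, and the new conditional density is $f' = \wtd f/Z$ whenever $Z \geq \frac12$.
The terms of $\wtd f$ lie in $[0,2B^2 \bar g(y)/N]$. By (\ref{gbar}) and (\ref{var}), $E h(f,\wtd f)^2 \leq 4AB^2/N$.

The triangle inequality in $L^2$ gives $|1-\sqrt Z| \leq h(f,\wtd f)$. If $Z \geq \frac12$ then $h(f',\wtd f) = |1-\sqrt Z|$, so $h(f,f') \leq 2h(f,\wtd f)$.
If $Z<\frac12$ then $h(f,f') \leq \sqrt 2 \leq 5(1-\sqrt Z) \leq 5h(f,\wtd f)$. Thus $Eh(f,f')^2 \leq 100AB^2/N$ for every $x$.

Apply Lemma \ref{lem1} with $\mu$ the law before stage $l$. This law does not depend on the $l$th pool, so Fubini's theorem gives $E\mathcal{H} \leq 100AB^2U/N$, even though the same pool is used in every period.
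By Jensen's inequality and summation over $l$,
$$
E\|\lambda^P-\lambda\|_1 \leq 120 L \sqrt{AB^2U/N} \leq 120 L \cdot 20^{-L} \delta \leq \delta/20.
$$

{\it From $\lambda^P$ to $\lambda^S$.} At stage $l$, replace $P_t$ by $S_t$ for all $t \equiv l$. Condition on all the pools and on $S_1,\ldots,S_{l-1}$, and suppose that these matrices are regular.
For each $t \equiv l$ with $t \leq U$, treat
$$
(Y_{t-T},\ldots,Y_{t+T},X_{t+T+1})
$$
as a single term of the sequence, generated from $X_{t-T}$, and omit the states in between. If $t \leq T$, the term begins with $Y_1$ and is generated from the initial law.
As $L=2T+1$, each of these blocks starts from the last state of the previous one, and each contains exactly one transition that is changed at stage $l$.
The conditional densities outside the blocks are unchanged.

Write $y$ for the observations of a block and $x'$ for its last state. Let $\Phi_i(y)$ be the conditional density of the observations of the block up to time $t$ together with $X_t=i$.
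Let $\Psi_j(y,x')$ be the density of $(Y_{t+1},\ldots,Y_{t+T},X_{t+T+1})$ given $X_{t+1}=j$. Densities in the states are with respect to counting measure here. Neither function involves $S_l$.
The old and new conditional densities of the block are
$$
f = \sum_{i,j} \Phi_i P_l(i,j) \Psi_j, \quad f' = K^{-1} \sum_{i=1}^N \sum_{k=1}^K \Phi_i \Psi_{J_l^{ik}}.
$$
Thus $f'$ is a sum of independent nonnegative terms, and has mean $f$. Bound each $g$ by $\bar g$, and apply Lemma \ref{lem2}(c) to the $T$ transitions on either side of the changed one. This gives
$$
\Phi_i(y) \Psi_j(y,x') \leq \frac{(6B)^{2T}}{N^2} \prod_s \bar g(y_s),
$$
where the product is over the block. The bound also holds for $t \leq T$, because then the column sums show that $P\{X_t=i\} \leq 2B(4B)^{t-1}/N$.

Apply (\ref{var}), sum over the $N$ values of $x'$ and integrate over the observations, of which there are at most $L$. We obtain $Eh(f,f')^2 \leq (12AB)^L/N$ for every starting state.
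Lemma \ref{lem1} applies as before, since the law before stage $l$ does not depend on $S_l$.
By Lemma \ref{lem2}(a), the regularity supposed at each stage fails with probability at most $2LN^{-2}$. Hence
$$
E\|\lambda^S-\lambda^P\|_1 \leq 12L \sqrt{(12AB)^L U/N} + 4L^2N^{-2} \leq 12L (0.03)^{L/2} \delta + N^{-1} \leq \delta/5. \qedhere
$$
\end{proof}

The last lemma is deterministic. It allows for rounding of the tables, which we need for Theorem \ref{thm3}.

\begin{lem} \label{lem4}
If {\rm (\ref{check})} holds, then $\|\wtd \lambda - \lambda^S\|_1 \leq 0.3\delta$. This remains true if $z_1$ and the matrices $\Gamma_t^{\ba}$ are each perturbed by at most $N^{-3}$ in norm before Step {\rm 5} is run.
\end{lem}

\begin{proof}
Let $\varepsilon = \delta/(4U)$, $Q_t = \diag(g(y_t|\xi_t^i))_i \, S_t$ and $\wtd Q_t = \sum_a v_a(y_t) Q_t^a$. Since $S_t$ is stochastic, (C2) gives for every row vector $\beta$
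\begin{equation} \label{contr}
\int \|\beta Q_t\|_1 \, dy_t \leq \|\beta\|_1, \quad \int \|\beta(\wtd Q_t - Q_t)\|_1 \, dy_t \leq \varepsilon \|\beta\|_1.
\end{equation}
The exact forward vectors are $\alpha_1=\alpha$ and $\alpha_{t+1} = \alpha_t Q_t$, and $\lambda^S = \alpha_{U+1}\one$.

Define $R_{s,t}$ from the $R_s^{\ba}$ as in (\ref{seg}). Then $R_{t,t} = V_t^\top \wtd Q_t$ and $R_{s,t} = R_{s,t-1} \Pi_t^\perp \wtd Q_t$ for $s<t$.
Let $\Delta_{s,t} = \Gamma_{s,t} - R_{s,t}V_{t+1}$, which vanishes when there is no perturbation. Omitting terms with $s \leq 0$, put
$$
\beta_1 = z_1 V_1^\top, \quad \beta_{t+1} = \sum_{s=t-T+1}^t z_s (R_{s,t} + \Delta_{s,t} V_{t+1}^\top).
$$
By (\ref{rec}), $z_t = \beta_t V_t$. In particular $\wtd \lambda = \beta_{U+1}\one$. Since $V_t^\top \Pi_t^\perp=0$,
$$
\beta_t \wtd Q_t = \beta_t (V_tV_t^\top + \Pi_t^\perp) \wtd Q_t = z_t R_{t,t} + \sum_{s=t-T}^{t-1} z_s R_{s,t-1} \Pi_t^\perp \wtd Q_t.
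$$
Comparing with the definition of $\beta_{t+1}$, we get
\begin{equation} \label{duh}
\beta_{t+1} = \beta_t \wtd Q_t - z_{t-T} R_{t-T,t-1} \Pi_t^\perp \wtd Q_t + \sum_{s=t-T+1}^t z_s \Delta_{s,t} V_{t+1}^\top.
\end{equation}

Let $e_t = \int \|\beta_t-\alpha_t\|_1 \, dy_1 \cdots dy_{t-1}$ and $\bar e_t = \max_{s \leq t} e_s$. The vector $z_s$ depends only on $y_1,\ldots,y_{s-1}$.
As $\|z_s\| \leq \|\beta_s\|_1$, the integral of $\|z_s\|$ is at most $1+e_s$.

Expand the last two terms of (\ref{duh}) over words, and use $\int |v_a| \, dy \leq 1$ and $\|\cdot\|_1 \leq \sqrt N \|\cdot\|$. By (\ref{check}) and (\ref{contr}), the integrated $\ell^1$ norm of the middle term is at most
$$
(1+\varepsilon) N (A\gamma)^T (1+\bar e_t) \leq 2N^{-1}(1+\bar e_t).
$$
That of the last term is at most $TA^T N^{-5/2}(1+\bar e_t) \leq N^{-1}(1+\bar e_t)$.
Also $\beta_t \wtd Q_t - \alpha_{t+1} = (\beta_t-\alpha_t)Q_t + \beta_t(\wtd Q_t-Q_t)$. By (\ref{contr}), therefore,
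$$
1+\bar e_{t+1} \leq (1+\varepsilon+3/N)(1+\bar e_t).
$$
Since $\alpha^\top$ lies in the span of $V_1$, we have $e_1 \leq 1/N$. Hence
$1+e_{U+1} \leq \exp(\delta/4+4U/N) \leq e^{0.26\delta} \leq 1+0.3\delta$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm1}]
The first inequality of (\ref{main}) holds because $\lambda \geq 0$. By Lemma \ref{lem4}, $\|\wtd \lambda-\lambda\|_1 \leq 3$ in every run, actual or ideal.

By Chernoff's bound, $P\{Z_t(x)<\frac12\} \leq e^{-N/(8B)}$ for each $x$. Consecutive pools are independent and $N \geq (400B)^3$. So $Z_1(x_0)$ and all the $Z_{t+1}(\xi_t^i)$ are at least $\frac12$,
except with probability at most $(LN+1)e^{-N/(8B)} \leq N^{-2}$. In that case each trial in Step 2 succeeds with probability at least $1/(4B)$, and an accepted index has law $P_t(i,\cdot)$.
The probability that some link has no accepted trial is then at most $LNK(NK)^{-4} \leq N^{-2}$.
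The actual and ideal runs can thus be coupled to agree with probability at least $1-2N^{-2}$.

In the ideal run, Lemma \ref{lem2} shows that $\|S_t\Pi_{t+1}^\perp\| \leq \gamma$ for all $t$, with probability at least $1-3LN^{-2}$.
As $|u_a| \leq 1$, this implies $\|R_t^{\ba} \Pi_{t+T}^\perp\| \leq \gamma^T$ for words of length $T$, and so (\ref{check}) holds. By Lemmas \ref{lem3} and \ref{lem4},
$$
E\|\wtd \lambda-\lambda\|_1 \leq \delta/20 + \delta/5 + 0.3\delta + 3(3L+2)N^{-2} \leq \delta.
$$

We now count operations. With $b=\log(2AB)$, we have $bT \leq \log \Xi$ and $T^{-1} \log n \leq \log \Xi$. By (\ref{par}), each of $N/n$, $N^{1/T}$, $\log N$, $B$, $L$, $A^T$ and $K$ is at most a fixed power of $\Xi$.
Also $T$, $\log N$, $\log K$ and $T \log A$ are $O(\log(2ABn))$.

Steps 1 and 2 use $O(LNKB\log(NK))$ operations, and their trials are made simultaneously. Sorting the links by destination takes $O(\log^2(NK))$ rounds.

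In Step 3, we discard each vector that does not increase the rank of its predecessors, and obtain each Gram--Schmidt vector from its own linear system. The ranks are read from the characteristic polynomials of Gram matrices.
Characteristic polynomials and inverses of matrices of order $K$ can be computed with $K^{O(1)}$ operations in $O(\log^2K)$ rounds \cite{Csa76}. The step costs $LNK^{O(1)}$.

In Step 4 there are at most $LTA^T$ matrices $R_t^{\ba}$, each with at most $K+2$ rows. Each is obtained from the matrix of the next shorter word in $O(NK^2)$ operations and $O(\log(NK))$ rounds, since $S_t$ has at most $NK$ nonzero entries and $\Pi_t^\perp$ is applied through $V_t$.
Words of equal length are treated simultaneously. The stored tables have $O(LTA^TK^2)$ entries.

In Step 5, the matrices (\ref{seg}) cost $O(UT^2A^TK^2)$ in all. By (\ref{rec}), the passage from $(z_t,\ldots,z_{t-T+1})$ to $(z_{t+1},\ldots,z_{t-T+2})$ is multiplication by a matrix with at most $T(K+2)$ rows and columns.
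The product of these $U$ matrices, and all its prefixes and suffixes, are computed along a binary tree with $O(UT^3K^3)$ operations in $O(\log U \log(TK))$ rounds. The stated bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $A'=A/2$, $\mathsf{Y} = \{1,\ldots,A'\} \times \{-1,1\}$ and $\mathsf{X} = \{1,\ldots,J\}$. Let $0<\eta\leq\frac12$, and choose the model at random as follows. Draw independent uniform signs $\sigma_1,\ldots,\sigma_{A'}$.
Given these, draw independent signs $\chi_a(x)$ with mean $\eta\sigma_a$, and set
$$
g((a,s)|x) = [1+s\chi_a(x)]/A.
$$
For $y_t=(a_t,s_t)$, put $W_a = \sum_{t:a_t=a} s_t$ and $G = \sum_a \sigma_a W_a$. As $J \rightarrow \infty$, $A^U \lambda(\by)$ converges boundedly in probability to
$$
\Lambda = \prod_{t=1}^U (1+\eta s_t \sigma_{a_t}) = (1-\eta^2)^{U/2} \exp(G \operatorname{artanh} \eta).
$$

Run the algorithm on data that are independent of the model. An evaluation of $g$ reveals one sign $\chi_a(x)$. Given everything the algorithm has seen, the $\sigma_a$ remain independent; let $m_a$ be their conditional means.
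A new sign $\chi$ changes one of these to $(m_a+\eta\chi)/(1+\eta\chi m_a)$, a martingale step of size at most $2\eta$. So at termination
\begin{equation} \label{info}
\sum_a E m_a^2 \leq 4\eta^2 q.
\end{equation}
Let $\sigma'$ be a conditionally independent copy of $\sigma$, and define $G'$ and $\Lambda'$ from it. By the triangle inequality,
\begin{equation} \label{two}
E|A^U \wht \lambda - \Lambda| \geq \tfrac12 E|\Lambda-\Lambda'|.
\end{equation}

(a) Take the data uniform on $\mathsf{Y}^U$. The left side of (\ref{two}) is then at most $\delta+o(1)$ as $J \rightarrow \infty$.
We have $\sum_a EW_a^2=U$ and, since $A' \leq U$, $EW_a^4 \leq 4(U/A')^2$. Suppose that $q \leq A'/(64\eta^2)$. By the Cauchy--Schwarz inequality and (\ref{info}),
$\sum_a EW_a^2m_a^2 \leq 4U\eta\sqrt{q/A'} \leq U/2$. Therefore
$$
E(G-G')^2 = 2\sum_a E[W_a^2(1-m_a^2)] \geq U.
$$
Both $G$ and $G'$ are distributed as sums of $U$ independent uniform signs, so $E(G-G')^4 \leq 48U^2$. By the Paley--Zygmund and Chebyshev inequalities, with probability at least $1/200$,
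$$
|G-G'| \geq \sqrt U/2 \quad \mbox{and} \quad |G|,|G'| \leq 20\sqrt U.
$$
If $\eta\sqrt U \leq \frac12$, the right side of (\ref{two}) is thus at least $c_2\eta\sqrt U$, for an absolute constant $c_2>0$.
The choice $\eta = 2\delta/(c_2\sqrt U)$ is allowed when $\delta \leq c_2/4$, and it gives a contradiction. So $q > A'/(64\eta^2)$ for this $\eta$, which proves (a).

(b) Take $A'=1$, $y_t=(1,1)$ for all $t$, and $\eta=13\delta/U$, with $\delta \leq 1/13$. Then $\Lambda = (1+\eta\sigma_1)^U \leq e$. Clip $A^U\wht \lambda$ to $[0,3]$.
The hypothesis then bounds the left side of (\ref{two}) by $3\delta+o(1)$. If $q \leq 1/(8\eta^2)$, then (\ref{info}) gives $P\{\sigma_1 \neq \sigma_1'\} = E(1-m_1^2)/2 \geq \frac14$.
On that event $|\Lambda-\Lambda'| \geq 2\eta U$. The right side of (\ref{two}) is then at least $13\delta/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
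For the upper bound take $\delta=1/U$. By Theorem \ref{thm1}, for each $\lambda \in \mathcal{M}_U$ some run has $\|\wtd \lambda-\lambda\|_1 \leq \delta<1$. This run must satisfy (\ref{check}).
The entries of its tables are at most $N^{T/2}$ in absolute value, since $\|S_t\| \leq \sqrt N$. Round these entries, and those of $z_1$, to multiples of $N^{-3}/(K+2)$.
By Lemma \ref{lem4}, applied with and without rounding, the rounded tables determine $\lambda$ to within $2\delta$ in $L^1$. They can be written down with $e^{O(\sqrt{\log U})}$ bits.

For each set of rounded tables that occurs, select one member of $\mathcal{M}_U$ that produces it. This gives $\lambda_1,\ldots,\lambda_M$, with $\log M \leq e^{O(\sqrt{\log U})}$, such that every $\lambda \in \mathcal{M}_U$ satisfies $\|\lambda-\lambda_j\|_1 \leq 4/U$ for some $j$.
Let $\mu_j = (\lambda_j+A^{-U})/2$. Where $\lambda \leq 2\lambda_j$ we have $\lambda/\mu_j \leq 4$. The remaining set has $\lambda$-probability at most $8/U$, and on it $\lambda/\mu_j \leq 2A^U$.
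For $\mu = M^{-1}\sum_j \mu_j$ we conclude that
$$
\KL(\lambda\|\mu) \leq \log M + \log 4 + 8\log(2A).
$$

For the lower bound let $m = \lfloor \sqrt{\log_2 U} \rfloor - 2$ and $\eta = 2^{-m-1}$. The states are the binary words of length at most $m$, and the chain starts from the empty word.
The measure $r$ gives mass $\frac12$ to the empty word and is uniform on the others, so that each of them has mass at least $\eta/2$.
Fix a set $\mathcal{F} \subset \{0,1\}^m$. From a word of length less than $m$, the chain moves to each one-letter extension with probability $\eta$, except that words of length $m$ outside $\mathcal{F}$ are forbidden.
With the remaining probability, and always from a word of length $m$, it moves to the empty word. The transition density is at most 2.
The observation is the last letter of the current word, or a third symbol $*$ if the word is empty.

If $\omega \in \{0,1\}^m \setminus \mathcal{F}$, the pattern $*\omega$ is never observed. If $\omega \in \mathcal{F}$, it fills any given $m+1$ consecutive times with conditional probability at least $\eta^m/2$.
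Since $U \geq 2^{(m+2)^2} \geq 2(m+1)(m+2)\eta^{-m}$, all these patterns are observed with probability at least $1-2^m e^{-m-2} \geq \frac34$.
So $\mathcal{F}$ can be recovered from $\bY_U$ with probability at least $\frac34$.

Let $\mathcal{F}$ be uniform among its $2^{2^m}$ possible values. For any $\mu$, the average of $\KL(\lambda\|\mu)$ is at least the mutual information between $\mathcal{F}$ and $\bY_U$.
By Fano's inequality, $\mathcal{R}_U \geq (\frac34 2^m-1)\log 2$. The $2^{2^m}$ likelihoods are also at mutual $L^1$ distance at least 1, which proves the statement on encodings made after the theorem.
\end{proof}

\end{document}
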